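\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\newtheorem{defi}[Theo]{Definition}
\newtheorem{rema}[Theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[]{A Yudovich theorem for the ideal MHD equations}
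\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional ideal MHD equations with bounded and integrable initial vorticity and current density. We prove that a unique local solution exists, with a bi-Lipschitz flow, under a condition which bears only on a neighborhood of the zeros of the magnetic field. When the field is bounded away from zero, all Yudovich data are allowed. For vortex patches, Hmidi required a field which is both tangent to the boundary and non degenerate near it. We show that either assumption alone gives existence and uniqueness, and that tangency alone gives a Lipschitz solution which preserves the $C^{1+\EE}$ regularity of the boundary.

Two examples delimit these results. A $C^\infty$ patch in a uniform field can leave the class of bounded vorticities and currents instantaneously, and the existence theorem is false if the condition near the zeros is removed.
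\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

The velocity $v$ and the magnetic field $b$ of a planar, inviscid and perfectly conducting fluid obey the system
\begin{equation}\label{MHD}
\left\{
\begin{array}{l}
\partial_t v+v\cdot\nabla v+\nabla \Pi=b\cdot\nabla b,\qquad x\in\RR^2,\ t>0,\\
\partial_t b+v\cdot\nabla b=b\cdot\nabla v,\\
\Div v=\Div b=0,\qquad (v,b)_{|t=0}=(v_0,b_0).
\end{array}\right.
\end{equation}
For the Els\"asser fields $z^\pm=v\pm b$ it reads
\begin{equation}\label{Els}
\partial_t z^\pm+z^\mp\cdot\nabla z^\pm+\nabla\Pi=0 .
\end{equation}
We write $\omega=\curl v$ and $j=\curl b$, and we allow a constant field $\bar b\in\RR^2$, possibly zero, at infinity:
\begin{equation}\label{BS}
v=\nabla^\perp\Delta^{-1}\omega,\qquad b=\bar b+\nabla^\perp\Delta^{-1}j .
\end{equation}

Local well-posedness in $H^s$, $s>2$, is classical \cite{Sch,Secc}. For the Euler equations ($b=0$) much rougher data can be handled. Yudovich \cite{Y} proved existence and uniqueness for $\omega_0\in L^1\cap L^\infty$. His uniqueness argument uses that $\nabla v$ stays in the space $\cE$ with norm
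$$
\|f\|_{\cE}\triangleq\sup_{4/3\le p<\infty}p^{-1}\|f\|_{L^p}.
$$
Chemin \cite{Ch} proved that a vortex patch $\omega_0=\chi_\Omega$ of class $C^{1+\EE}$ keeps this regularity and generates a Lipschitz velocity. Both theories rest on the transport of the vorticity. For \eqref{MHD}, the equations for $\omega\pm j$ contain products of Riesz transforms of $\omega$ and $j$, and no $L^\infty$ estimate closes.

The closest earlier result is due to Hmidi \cite[Theorem 1.4]{H}. He constructed a unique local Lipschitz solution for $\omega_0=\chi_\Omega$ and $j_0\in L^1\cap W^{1,p}$, $2<p<\infty$, when $\Omega$ is simply connected of class $W^{2,\infty}$ and two conditions hold:
\begin{itemize}
\item \emph{compatibility}: $b_0\cdot n=0$ on $\partial\Omega$;
\item \emph{non degeneracy}: $|b_0|$ is bounded below wherever the stream function of $b_0$ is close to its value on $\partial\Omega$.
\end{itemize}
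He extended this to a class of data with one derivative in $L^p$ along $b_0$. General Yudovich data, $C^{1+\EE}$ boundaries and the removal of either condition were left open. More recently, Zhang \cite{Z} and Giardi \cite{G} used the null structure of Alfv\'en waves in Lagrangian coordinates to treat a \emph{constant} nonzero $b_0$ and, in the plane, $v_0\in H^s$ with $s>\frac32$. Giardi also obtains a bi-Lipschitz flow and Eulerian uniqueness. That range contains no vortex patch, since $\chi_\Omega\notin H^{1/2}$.

Throughout, a \emph{solution} on $[0,T]$ is a distributional solution of \eqref{MHD} of the form \eqref{BS} with $\omega,j\in L^\infty([0,T];L^{4/3}\cap L^4)$, and uniqueness is meant in this class. We denote by $\psi,\psi^\pm$ the flows of $v,z^\pm$, and by $(\Phi_s)_{s\in\RR}$ the flow of $b_0$. For $0<\EE<1$, let $C^\EE_\Omega$ be the space of bounded functions which are $\EE$-H\"older on $\Omega$ and on $\RR^2\setminus\overline\Omega$ separately. Here is the main result.

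\begin{Theo}\label{thm1}
Let $\omega_0,j_0\in L^1\cap L^\infty$ and $\bar b\in\RR^2$. Assume that there are $\delta>0$, $\EE\in]0,1[$ and a set $\Omega$, either empty or a bounded domain of class $C^{1+\EE}$, such that
\begin{equation}\label{H}
\text{on }\{|b_0|<\delta\},\ \ \omega_0\text{ and }j_0\text{ agree with elements of }C^\EE_\Omega\text{ and }b_0\text{ is tangent to }\partial\Omega .
\end{equation}
Then for some $T>0$ the system \eqref{MHD} has a unique solution on $[0,T]$. It satisfies
\begin{equation}\label{Yclass}
\nabla v,\ \nabla b\in L^\infty([0,T];\cE)
\end{equation}
and $\omega,j\in L^\infty([0,T];L^1)$. The flows $\psi(t),\psi^\pm(t)$ are uniformly bi-Lipschitz.
\end{Theo}

\begin{rema}
If $\inf|b_0|>0$, then \eqref{H} is void and the theorem covers all Yudovich data. If $\omega_0=\chi_D$ and $j_0\in L^1\cap C^\EE$, then \eqref{H} holds with $\Omega=\varnothing$ for every bounded measurable set $D$ such that $b_0\neq0$ on $\partial D$. Neither compatibility nor any regularity of $\partial D$ is needed. When $\bar b=0$, the set $\{|b_0|<\delta\}$ includes a neighborhood of infinity.
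\end{rema}

For regular patches we obtain Lipschitz solutions in two opposite geometric situations.

\begin{Theo}\label{thm2}
Let $0<\EE<1$, let $\Omega$ be a bounded domain of class $C^{1+\EE}$, and let $\omega_0,j_0\in L^1\cap C^\EE_\Omega$, $\bar b\in\RR^2$. In each of the following cases there are $T>0$ and a unique solution on $[0,T]$, and $v,b\in L^\infty([0,T];\textnormal{Lip})$.
\begin{enumerate}
\item Assume that $b_0\cdot n=0$ on $\partial\Omega$. Then $\Omega_t=\psi(t,\Omega)$ is of class $C^{1+\EE}$ and $\nabla v(t),\nabla b(t)\in C^\EE_{\Omega_t}$.
\item Assume that, for some $C,\nu>0$,
\begin{equation}\label{type}
\big|\{s\in[-1,1]:\ \dist(\Phi_s(x),\partial\Omega)\le r\}\big|\le Cr^\nu\qquad\forall x\in\RR^2,\ r>0,
\end{equation}
and set $\alpha=\frac14\min(\EE,\nu)$. Then $\psi(t),\psi^\pm(t)$ are $C^{1+\alpha}$ diffeomorphisms of $\RR^2$ and $\nabla z^\pm(t)\in C^\alpha_{\psi^\mp(t,\Omega)}$.
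\end{enumerate}
\end{Theo}

\begin{rema}
Part $(1)$ removes the non degeneracy condition, reaches Chemin's regularity and allows $b_0=0$. It contains \cite[Theorem 1.4]{H}. Indeed, if $b_0\ne0$ on $\partial\Omega$, then $\partial\Omega_t$ is a regular integral curve of $b(t)\in C^{1+\EE}(\overline{\Omega_t})$, so it is of class $C^{2+\EE}$.
\end{rema}

\begin{rema}
Condition \eqref{type} holds with $\nu=\frac12$ when $b_0$ and $\Omega$ are smooth, $b_0\neq0$ on $\partial\Omega$ and $b_0\cdot n$ has only simple zeros, because every contact of a field line with $\partial\Omega$ is then at most quadratic. This is the generic smooth situation. An example is a disc in a uniform field.
\end{rema}

One would like to have bounded $\omega$ and $j$ in Theorem \ref{thm1}, and to dispense with \eqref{H}. Neither is possible.

\begin{Theo}\label{thm3}
\
\begin{enumerate}
\item There is a bounded simply connected domain $\Omega$ of class $C^\infty$ with the following property. For all but countably many $\lambda>0$, the solution with $\omega_0=\chi_\Omega$ and $b_0\equiv\lambda e_1$ satisfies
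$$
\limsup_{p\to\infty}\,p^{-1}\|(\omega+j)(t_m)\|_{L^p}>0
$$
along a sequence $t_m\downarrow0$. In particular, for no $T>0$ do these data have a solution with $\omega,j\in L^\infty([0,T];L^1\cap L^\infty)$.
\item There are a compactly supported $\omega_0\in L^\infty$ and a compactly supported Lipschitz field $b_0$ for which no solution satisfies \eqref{Yclass}, whatever $T>0$.
\end{enumerate}
\end{Theo}

Thus the linear growth in $p$ in \eqref{Yclass} is optimal, and Theorem \ref{thm2} is false without a geometric assumption, even for smooth patches and fields. We do not address global existence, nor the case of a regular patch whose boundary contains a zero of $b_0$ near which $b_0$ is not tangent.

\medskip
{\bf Outline of the proof.} The map $Y=\psi(t)\circ\Phi_s$ solves $\partial_t^2Y-\partial_s^2Y=-\nabla\Pi\circ Y$. We regard this as a wave map equation in the two variables $(t,s)$, with values in the area-preserving maps. The Lagrangian wave equation, its null form and the inversion of the pressure by a Neumann series appear, for constant $b_0$, in \cite{Z,G}. They go back to ideas of Ebin and Marsden \cite{EM} and of Bardos, Sulem and Sulem \cite{BSS}. One-dimensional wave maps can be solved in null coordinates for data of H\"older exponent above $\frac12$; see Bringmann, L\"uhrmann and Staffilani \cite{BLS}, and Keel and Tao \cite{KT} for Sobolev data. We prove a Banach space version of this fact.

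Two further ingredients make it applicable to Yudovich data. First, although $v_0$ and $b_0$ need not be Lipschitz, their averages along regular magnetic lines are. Second, the gradients of these averages lie in an algebra $A\subset L^\infty$ which is stable under Riesz transforms, and there is an $A$-module $M$, also stable, with $L^{4/3}\cap L^\infty\subset M\subset\cE$. Because of $M$, the logarithmic loss caused by Riesz transforms occurs once and does not accumulate along the iteration.

Section \ref{S2} introduces these spaces and Section \ref{S3} estimates the averages. Section \ref{S4} contains an abstract existence and uniqueness result, from which Theorems \ref{thm1} and \ref{thm2} are derived in Section \ref{S5}. The examples are in Section \ref{S6}. The singular integral estimates are postponed to Section \ref{S7}.

\section{Basic tools}\label{S2}

We write $\xi^\perp=(-\xi_2,\xi_1)$, $(\nabla z)_{kl}=\partial_lz^k$ and $\cR_{kl}=\partial_k\partial_l\Delta^{-1}$. H\"older norms include the supremum norm. For a $2\times2$ matrix $N$ we set
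$$
\rot N=N_{21}-N_{12},\qquad N^*=(\tr N)\Id-N .
$$
Then $N^*$ is linear in $N$, $NN^*=(\det N)\Id$ and $(NN')^*=N'^*N^*$.

\subsection{Function spaces}
By the Calder\'on--Zygmund inequality, $\cR_{kl}$ maps $L^{4/3}\cap L^\infty$ into $\cE$. H\"older's inequality with $p=4+\log^+(1/|E|)$ gives
\begin{equation}\label{log}
\Big(\fint_E|f|^4\Big)^{1/4}\lesssim\log\Big(e+\frac1{|E|}\Big)\|f\|_{\cE}.
\end{equation}
A bounded divergence-free field with gradient in $\cE$ is log-Lipschitz, so it has a unique flow of area-preserving homeomorphisms \cite{Ch}.

\begin{defi}
A pair of Banach spaces $A\hookrightarrow L^{4/3}\cap L^\infty$ and $M\hookrightarrow\cE$ is admissible if the product is continuous from $A\times A$ to $A$ and from $A\times M$ to $M$, and the operators $\cR_{kl}$ are bounded on $A$ and on $M$.
\end{defi}

\begin{lem}\label{MOV}
Let $\Omega$ be empty or a bounded $C^{1+\EE}$ domain, let $0<\alpha\le\EE<1$, and set $M=C^\alpha_\Omega\cap L^{4/3}$. Then $(M,M)$ and $(C^\alpha\cap L^{4/3},M)$ are admissible.
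\end{lem}

\begin{proof}
The product laws are clear, and the boundedness of $\cR_{kl}$ on $C^\alpha\cap L^{4/3}$ is classical. Any $f\in M$ splits as $f_1+f_2\chi_\Omega$, where $f_1\in C^\alpha\cap L^{4/3}$ extends $f_{|\RR^2\setminus\overline\Omega}$ and $f_2\in C^\alpha(\Omega)$. The Main Lemma of \cite{MOV} states that, for an even smooth homogeneous Calder\'on--Zygmund operator $R$ and a bounded $C^{1+\alpha}$ domain, $f_2\mapsto R(f_2\chi_\Omega)$ is bounded from $C^\alpha(\Omega)$ to $C^\alpha_\Omega$. Each $\cR_{kl}$ is such an operator plus a multiple of the identity.
\end{proof}

The next pair measures regularity along a family of curves only. It is inspired by the partial Campanato norms used for elliptic equations in laminates, see Dong \cite{D}.

Call \emph{lamination} a finite family $(\theta_i,\phi_i)$ in which the $\theta_i\ge0$ are Lipschitz, $\sum\theta_i=1$, $\nabla\phi_i\in C^\EE(\RR^2)$, and $|\nabla\phi_i|\ge c>0$ on $\supp\theta_i$. For a disc $B$ and $\sigma\ge0$, set
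$$
\osc_\phi(f,B)=\inf_{g\text{ Borel}}\Big(\fint_B|f-g\circ\phi|^2\Big)^{1/2},\qquad
[f]_\sigma=\max_i\sup_{x\in\RR^2,\ r\le1}\frac{\theta_i(x)}{r^\sigma}\osc_{\phi_i}(f,B(x,r)).
$$
Fix $0<\alpha<\EE$ and define two Banach spaces by the norms
\begin{equation}\label{AM}
\|f\|_A=\|f\|_{L^{4/3}\cap L^\infty}+[f]_\alpha,\qquad\|f\|_M=\|f\|_\cE+[f]_0 .
\end{equation}
Observe that $L^{4/3}\cap L^\infty\hookrightarrow M$.

\begin{prop}\label{lam}
For every lamination, the pair \eqref{AM} is admissible.
\end{prop}

The proof is given in Section \ref{S7}.

\subsection{Young integrals}
Let $J=[-\ell,\ell]$ and $\frac12<\gamma<1$. For functions with values in a Banach space $Z$ we use the scale invariant norm
$$
\|f\|_{C^\gamma(J;Z)}=\sup_J\|f\|_Z+\ell^\gamma\sup_{s\ne s'}\frac{\|f(s)-f(s')\|_Z}{|s-s'|^\gamma},
$$
which is submultiplicative. We recall Young's theorem \cite{Yo}; see \cite[Chapter 4]{FH} for Banach spaces.

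\begin{lem}\label{young}
Let $f\in C^\gamma(J;\mathcal L(Z_1,Z_2))$, $g\in C^\gamma(J;Z_1)$, and let $I\subset J$ be an interval. As the mesh $h$ of a partition $(s_k)$ of $I$ tends to $0$, the sums $\sum f(s_k)(g(s_{k+1})-g(s_k))$ converge in $Z_2$, with error at most $C_\gamma(h/\ell)^{2\gamma-1}\|f\|_{C^\gamma}\|g\|_{C^\gamma}$. The limit satisfies
$$
\Big\|\int_If\,dg\Big\|_{Z_2}\le C_\gamma(|I|/\ell)^\gamma\|f\|_{C^\gamma}\|g\|_{C^\gamma}.
$$
\end{lem}

\section{Averages along the magnetic lines}\label{S3}

For a vector field $z$ and an interval $I$, put
$$
V^z_I\triangleq\int_Iz\circ\Phi_s\,ds .
$$
With oriented intervals, $\Phi_s=\mathrm{id}+V^{b_0}_{[0,s]}$. The following estimate does not involve the Lipschitz norms of the fields.

\begin{lem}\label{aver}
Let $b,z$ be smooth divergence-free fields, let $\Phi$ be the flow of $b$, and let $\frac12<\beta<1$, $0<s_1\le1$. If $|b(\Phi_s(x))|\ge c>0$ for $|s|\le s_1$, then
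$$
|\nabla V_I^z(x)|\le C|I|^\beta\qquad\forall I\subset[-s_1,s_1],
$$
where $C$ depends only on $c$, $\beta$, $s_1$, $\|(b,z)\|_{C^\beta}$ and $\|(\curl b,\curl z)\|_{L^\infty}$.
\end{lem}

\begin{proof}
We write $b(s),z(s),\dots$ for the values at $\Phi_s(x)$, and a dot for $d/ds$. The functions $b(s)$ and $z(s)$ are controlled in $C^\beta$. Since $\Div z=0$, every vector $\xi$ satisfies
$$
(\nabla z)\xi^\perp=-\big((\nabla z)\xi\big)^\perp-(\curl z)\,\xi .
$$
With $e=b^\perp/|b|^2$ this yields
\begin{equation}\label{normal}
(\nabla z)b=\dot z,\qquad(\nabla z)e=-|b|^{-2}\big(\dot z^\perp+(\curl z)\,b\big).
\end{equation}
The matrix $\nabla\Phi_s(x)$ has determinant $1$ and sends $b(0)$ to $b(s)$. As $\det(b,e)=1$, it sends $e(0)$ to $e(s)+m(s)b(s)$ for a scalar $m$ with $m(0)=0$. The linearized flow equation gives $\dot m\,b=(\nabla b)e-\dot e$. Taking the inner product with $b$, and using \eqref{normal} for $z=b$, we find
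$$
\dot m=-2|b|^{-4}\,b\cdot\dot b^\perp-|b|^{-2}\curl b .
$$
By Lemma \ref{young}, $m$ is controlled in $C^\beta$. Finally,
$$
\nabla V_I^z(x)\,b(0)=\int_I dz,\qquad
\nabla V_I^z(x)\,e(0)=\int_I\Big(m\,dz-\frac{dz^\perp}{|b|^2}-\frac{(\curl z)\,b}{|b|^2}\,ds\Big),
$$
and Lemma \ref{young} bounds both integrals by $C|I|^\beta$.
\end{proof}

\begin{prop}\label{data}
Under the assumptions of Theorem \ref{thm1}, there are a lamination and $s_0>0$ such that the space $A$ of \eqref{AM}, with $\alpha=\EE/8$, satisfies
\begin{equation}\label{D}
\|\nabla V^z_I\|_A\lesssim|I|^{3/4}\qquad\text{for }z\in\{v_0,b_0\},\ I\subset[-s_0,s_0].
\end{equation}
\end{prop}

\begin{proof}
Let $U_k=\{|b_0|<k\delta/6\}$. As $b_0$ is uniformly continuous, there is $d>0$ with $\dist(U_k,\RR^2\setminus U_{k+1})\ge d$. Choose $s_0\le\frac12$ with $4s_0\|b_0\|_{L^\infty}<d$. In the first two steps $|s|\le2s_0$ and $I\subset[-2s_0,2s_0]$.

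\smallskip
$\bullet$ {\it Near the zeros.} Let $\eta$ be a Lipschitz cut-off, equal to $1$ on $U_5$ and to $0$ off $U_6$. Lemma \ref{MOV} applies to $\eta\curl z$, and the Riesz transforms of $(1-\eta)\curl z$ are bounded and Lipschitz on $U_4$. So, in $U_4$, $\nabla z$ is bounded and is $\EE$-H\"older on each side of $\partial\Omega$. Trajectories issued from $U_3$ remain in $U_4$. There $b_0$ is Lipschitz and tangent to $\partial\Omega$, so they do not cross $\partial\Omega$. We apply Gronwall's lemma to
\begin{equation}\label{linflow}
\partial_s\nabla\Phi_s=(\nabla b_0\circ\Phi_s)\nabla\Phi_s
\end{equation}
and to the difference of this equation at two points on the same side. It shows that $\nabla\Phi_s$, and hence $\nabla(z\circ\Phi_s)$, is bounded in $C^\EE$ on each side. Therefore
\begin{equation}\label{near}
\|\nabla V_I^z\|_{C^\EE(U_3\cap\Omega)}+\|\nabla V_I^z\|_{C^\EE(U_3\setminus\overline\Omega)}\lesssim|I| .
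\end{equation}

$\bullet$ {\it Away from the zeros.} The fields $v_0,b_0$ belong to $C^{7/8}$. Lemma \ref{aver} applies to their mollifications at every $x\notin U_2$, with uniform constants, since the trajectories stay outside $U_1$. The mollified flows converge uniformly to $\Phi$, by Osgood's lemma. So the bound passes to the limit in the open set $\{|b_0|>\delta/3\}$. Together with \eqref{near}, this gives
\begin{equation}\label{sup}
\|\nabla V_I^z\|_{L^\infty(\RR^2)}\lesssim|I|^{7/8},\qquad\|\nabla\Phi_s-\Id\|_{L^\infty(\RR^2)}\lesssim|s|^{7/8}.
\end{equation}
The chain rule then gives $\|\nabla V^z_I\|_{L^{4/3}}\lesssim|I|$.

Now let $I=[s,s']\subset[-s_0,s_0]$, $|h|\le s_0$ and $f=\nabla V_I^z$. We differentiate the identity
$$
V^z_I\circ\Phi_h-V^z_I=V^z_{[s',s'+h]}-V^z_{[s,s+h]}
$$
and use \eqref{sup} to get
\begin{equation}\label{along}
\|f\circ\Phi_h-f\|_{L^\infty}\lesssim\min(|h|,|I|)^{7/8}\le|h|^{1/8}|I|^{3/4}.
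\end{equation}

$\bullet$ {\it The lamination.} Let $b_0=\nabla^\perp\phi_1$, and let $\theta_1$ be Lipschitz with values in $[0,1]$, equal to $0$ on $U_1$ and to $1$ off $U_2$. Let $\phi_2\in C^{1+\EE}$ be a defining function of $\Omega=\{\phi_2<0\}$. Let $\zeta$ be a cut-off, equal to $1$ near $\partial\Omega$ and compactly supported in $\{\nabla\phi_2\ne0\}$; we take $\zeta=0$ if $\Omega=\varnothing$. Put
$$
\theta_2=(1-\theta_1)\zeta,\qquad\theta_3=(1-\theta_1)(1-\zeta),\qquad\phi_3(x)=x_1 .
$$
By \eqref{sup}, only small radii matter in $[f]_\alpha$. For $i=2,3$ and $\theta_i(x)\neq0$, the estimate \eqref{near} gives $\osc_{\phi_i}(f,B(x,r))\lesssim r^\EE|I|$. Here one takes for $g$ a function of the sign if $i=2$, and a constant if $i=3$.

Suppose $\theta_1(x)\ne0$. On a disc of fixed radius around $x$, the field $b_0$ is close to $b_0(x)$, and $|b_0(x)|\ge\delta/6$. Let $S$ be the diameter of this disc orthogonal to $b_0(x)$. Then $\phi_1$ is injective on $S$. Each $y\in B(x,r)$ is of the form $\Phi_h(y_0)$ with $y_0\in S$ and $|h|\lesssim r$, and $\phi_1(y)=\phi_1(y_0)$. Using a bounded Borel representative of $f$, define
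$$
g(\phi_1(y_0))=\fint_{-r}^rf(\Phi_h(y_0))\,dh .
$$
By \eqref{along} and Fubini's theorem, $|f-g\circ\phi_1|\lesssim r^{1/8}|I|^{3/4}$ almost everywhere in $B(x,r)$. This proves \eqref{D}.
\end{proof}

\section{Lagrangian formulation}\label{S4}

\subsection{General statement}

\begin{Theo}\label{abs}
Let $(A,M)$ be admissible and let $\omega_0,j_0\in L^1\cap L^\infty$. Assume that $\nabla v_0,\nabla b_0\in M$ and that \eqref{D} holds for some $s_0>0$. Then for some $T>0$ there is a unique solution on $[0,T]$, and $\omega,j\in L^\infty([0,T];L^1)$. Its flows are uniformly bi-Lipschitz, they satisfy $\psi^\pm(t)=\psi(t)\circ\Phi_{\pm t}$, and
\begin{equation}\label{concl}
\sup_{t\le T}\Big(\|\nabla\psi-\Id\|_A+\|\nabla\psi^\pm-\Id\|_A+\|(\nabla z^\pm)\circ\psi^\mp\|_M\Big)<\infty .
\end{equation}
In particular \eqref{Yclass} holds.
\end{Theo}

The proof occupies the rest of this section. We fix $\gamma=\frac34$, $\LL=L^{4/3}\cap L^4$, and $J=[-\ell,\ell]$ with $\ell\le s_0$. By \eqref{D}, each $\Phi_s$ is bi-Lipschitz, $\det\nabla\Phi_s=1$, and $s\mapsto\nabla\Phi_s$ is continuous from $J$ to $L^\infty$. Hence $s\mapsto\nabla(z\circ\Phi_s)$ is continuous in $\LL$ for $z=v_0,b_0$.

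\subsection{The wave equation}
We use the null coordinates $u=s+t$, $w=s-t$, and denote their derivatives by subscripts. We look for $Y(u,w)=\psi(t)\circ\Phi_s$ through $F=\nabla Y=\Id+G$. The free wave with the required Cauchy data on $\{u=w\}$ is
\begin{equation}\label{free}
Y^0(u,w)=\frac12(\Phi_u+\Phi_w)+\frac12\int_w^uv_0\circ\Phi_s\,ds,\qquad G^0\triangleq\nabla Y^0-\Id .
\end{equation}
We want $\partial_u\partial_w\det F=0$, and we want $Y_{uw}\circ Y^{-1}$ to be curl free. For the gradient $N=G_{uw}$, these two conditions read
\begin{equation}\label{hodge}
\tr(NF^*)=-\tr(G_uG_w^*),\qquad\rot(NF^*)=0 .
\end{equation}
Let $\mathcal DN=(\tr N,\rot N)$ and $\mathcal S(f,g)=\nabla(\nabla\Delta^{-1}f+\nabla^\perp\Delta^{-1}g)$. The operator $\mathcal S$ is made of the $\cR_{kl}$, and it inverts $\mathcal D$ on gradients in $L^{4/3}$. Put $T_GN=\mathcal{SD}(NG^*)$. When $\|G\|_{L^\infty}$ is small, $T_G$ is a contraction of $L^{4/3}$. The system \eqref{hodge} then has exactly one solution among gradients in $L^{4/3}$, namely
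$$
N[G]=\sum_{n\ge0}m_n(G,\dots,G;G_u,G_w),
$$
where
$$
m_n(G_1,\dots,G_n;P,Q)=(-1)^{n+1}T_{G_1}\cdots T_{G_n}\nabla^2\Delta^{-1}\tr(PQ^*).
$$
By admissibility, $m_n$ has norm at most $C^{n+1}$ as a multilinear map
\begin{equation}\label{multi}
A^n\times Z\times A\to Z,\quad A^n\times A\times Z\to Z\quad(Z=A,\ \LL\text{ or }M),\qquad A^n\times\LL\times\LL\to L^{4/3}.
\end{equation}
The inverse of $\partial_u\partial_w$ with zero Cauchy data on the diagonal is
$$
\cK N(u,w)=\int_w^u\int_{u'}^wN(u',w')\,dw'du' .
$$
Thus the equation to solve is
\begin{equation}\label{fix}
G=G^0+\cK N[G]\qquad\text{on }J^2 .
\end{equation}

\subsection{The fixed point}
Let $\cX$ be the Banach space of matrix fields $G\in C^1(J^2;\LL)$ for which the following norm is finite:
\begin{align*}
\|G\|_\cX={}&\|G\|_{C^\gamma(J;C^\gamma(J;A))}+\ell\sup_u\|G_u(u,\cdot)\|_{C^\gamma(J;\LL)}+\ell\sup_w\|G_w(\cdot,w)\|_{C^\gamma(J;\LL)}\\
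&+\ell\,\|G_u(0,\cdot)\|_{C^\gamma(J;M)}+\ell\,\|G_w(\cdot,0)\|_{C^\gamma(J;M)} .
\end{align*}
The first term is equivalent to the sum of the supremum, the two partial H\"older seminorms and the seminorm of rectangular increments, each scaled by the appropriate power of $\ell$. So $u$ and $w$ play symmetric roles.

The field $G^0$ is the sum of a function of $u$ and a function of $w$. Moreover $G^0_u(0,\cdot)=\frac12\nabla z_0^+$ and $G^0_w(\cdot,0)=-\frac12\nabla z_0^-$. The assumptions therefore give
\begin{equation}\label{small}
\|G^0\|_\cX\lesssim\ell^{3/4}.
\end{equation}

\begin{lem}\label{key}
Let $G_1,\dots,G_n,P,Q$ lie in the unit ball of $\cX$ and let $N=m_n(G_1,\dots,G_n;P_u,Q_w)$. Then $\|\cK N\|_\cX\le C^{n+1}$, with $C$ independent of $n$ and $\ell$.
\end{lem}

\begin{proof}
By \eqref{multi}, $N\in C(J^2;L^{4/3})$. So $\cK N$ is an ordinary integral in $L^{4/3}$, a space which contains $A$, $\LL$ and $M$. We have
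$$
\partial_u\cK N(u,w)=\int_u^wm_n\big(G_1,\dots,G_n;P_u,d_{w'}Q\big)(u,w'),
$$
where the Riemann--Stieltjes sums converge in $L^{4/3}$ because $Q\in C^1(J^2;\LL)$. We apply Lemma \ref{young} with $g=Q(u,\cdot)\in C^\gamma(J;A)$. It bounds $\ell\,\partial_u\cK N(u,\cdot)$ by $C^{n+1}$ in $C^\gamma(J;\LL)$, and also in $C^\gamma(J;M)$ if $u=0$. The sums over uniform partitions of the interval between $u$ and $w$ are continuous from $J^2$ to $\LL$ and converge uniformly. Hence $\partial_u\cK N\in C(J^2;\LL)$. The derivative $\partial_w\cK N=\int_w^uN(u',w)\,du'$ is treated in the same way, with $P$ as the integrator.

It remains to bound the first term of the norm. We claim that, for intervals $I,I'\subset J$,
\begin{equation}\label{rect}
\Big\|\iint_{I\times I'}N\Big\|_A\le C^{n+1}\Big(\frac{|I|\,|I'|}{\ell^2}\Big)^\gamma .
\end{equation}
By Lemma \ref{young}, the multilinear map
$$
\widetilde m(g_1,\dots,g_n;p,q)=\int_{I'}m_n(g_1,\dots,g_n;p,dq)
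$$
has norm at most $C^{n+1}(|I'|/\ell)^\gamma$ from $C^\gamma(J;A)^{n+2}$ to $A$. We apply the lemma a second time, in the variable $u$ and with $Z_1=C^\gamma(J;A)$. The sums
$$
\sum_k\widetilde m\big(G_1(u_k,\cdot),\dots,G_n(u_k,\cdot);P(u_{k+1},\cdot)-P(u_k,\cdot),Q(u_k,\cdot)\big)
$$
over partitions of $I$ converge in $A$, and their limit obeys the bound in \eqref{rect}. Since $P,Q\in C^1(J^2;\LL)$, they also converge in $L^{4/3}$ to $\iint_{I\times I'}N$. This proves the claim.

Up to sign, $\cK N(u,w)$ is the integral of $N$ over a right triangle with legs of length $|u-w|$. Up to a null set, this triangle is the disjoint union over $k\ge1$ of $2^{k-1}$ squares of side $2^{-k}|u-w|$. Since $2\gamma>1$, summing \eqref{rect} gives
$$
\|\cK N(u,w)\|_A\le C^{n+1}(|u-w|/\ell)^{2\gamma}.
$$
The rectangular increments of $\cK N$ are the integrals in \eqref{rect}. Finally, $\cK N(u',w)-\cK N(u,w)$ is the sum of $\cK N(u',u)$ and of a rectangular increment with one side of length $|u'-u|$. It is thus bounded by $C^{n+1}(|u'-u|/\ell)^\gamma$. The increments in $w$ are symmetric.
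\end{proof}

By Lemma \ref{key}, $G\mapsto\cK N[G]$ is a power series on $\cX$ which starts at order two, with bounds independent of $\ell$. So there is $\rho>0$, depending only on $(A,M)$, such that for $\|G^0\|_\cX<\rho$ the Picard iterates of \eqref{fix} converge, uniformly in $G^0$, to a solution with $\|G\|_\cX\le2\rho$. The same argument works in the complexification of $\cX$. Consequently
\begin{equation}\label{analytic}
G\text{ is a holomorphic function of }G^0\text{ in the ball }\|G^0\|_\cX<\rho .
\end{equation}
We take $\rho$ so small that $\|G\|_{L^\infty}\le\frac12$. Then we choose $\ell$ by \eqref{small}, and set $T=\ell/2$.

\subsection{Return to the Eulerian variables}
The field $N[G]\in C(J^2;L^{4/3})$ is a gradient. By Sobolev's inequality, $N[G]=\nabla W$ for a unique $W\in C(J^2;L^4)$. Set $Y=Y^0+\cK W$. Then $\nabla Y=F$ and $Y_{uw}=W$. Both $Y_u-\bar b/2$ and $Y_w-\bar b/2$ belong to $C(J^2;W^{1,4})$. Each $Y(u,w)$ is a bi-Lipschitz homeomorphism of $\RR^2$, since $\|G\|_{L^\infty}\le\frac12$.

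\smallskip
$\bullet$ {\it Area preservation.} We have $\partial_u\det F=\tr(G_uF^*)$, and by \eqref{hodge} this does not depend on $w$. On the diagonal it equals $\frac12(\Div z_0^+)\circ\Phi_u=0$. As $\det F=1$ on the diagonal, $\det F\equiv1$.

\smallskip
$\bullet$ {\it Equivariance.} We claim that, whenever both points are in $J^2$,
\begin{equation}\label{equi}
Y(u+\sigma,w+\sigma)=Y(u,w)\circ\Phi_\sigma .
\end{equation}
For $Y^0$ this follows from \eqref{free}. Write $P^\sigma=(P\circ\Phi_\sigma)\nabla\Phi_\sigma$. This operation preserves gradients, and $P^\sigma(Q^\sigma)^*=(PQ^*)\circ\Phi_\sigma$ because $\det\nabla\Phi_\sigma=1$. Suppose that a Picard iterate satisfies $F(u+\sigma,w+\sigma)=F(u,w)^\sigma$. By uniqueness in \eqref{hodge}, $N[G]$ satisfies the same relation. Hence so does the next iterate. In the limit, the relation holds for the fixed point and for its $N[G]$. It follows that $W(u+\sigma,w+\sigma)=W(u,w)\circ\Phi_\sigma$, which proves \eqref{equi}.

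\smallskip
$\bullet$ {\it The equations.} By \eqref{equi}, the fields
$$
z^+=2Y_u\circ Y^{-1},\qquad z^-=-2Y_w\circ Y^{-1},\qquad 4W\circ Y^{-1}
$$
depend on $(u,w)$ only through $t=(u-w)/2$. The third one is curl free by \eqref{hodge}, and we call it $\nabla\Pi$. Furthermore,
\begin{equation}\label{grad}
(\nabla z^+)\circ Y=2G_uF^*,\qquad(\nabla z^-)\circ Y=-2G_wF^* .
\end{equation}
These matrices are trace free and bounded in $\LL$, and $z^\pm\mp\bar b\in L^4$. So $v=\frac12(z^++z^-)$ and $b=\frac12(z^+-z^-)$ have the form \eqref{BS}. Their initial values are $v_0$ and $b_0$.

The maps $\psi(t)=Y(t,-t)$, $\psi^+(t)=Y(2t,0)$ and $\psi^-(t)=Y(0,-2t)$ are the flows of $v$, $z^+$ and $z^-$, and
$$
\partial_t(z^\pm\circ\psi^\mp)=-\nabla\Pi\circ\psi^\mp .
$$
For a test function $\xi$, differentiating $\int z^\pm\xi=\int(z^\pm\circ\psi^\mp)(\xi\circ\psi^\mp)$ in time gives \eqref{Els}. The relation $\psi^\pm=\psi\circ\Phi_{\pm t}$ is a case of \eqref{equi}. The bound \eqref{concl} follows from $G\in\cX$, from \eqref{grad} and from the product law $A\times M\to M$.

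Finally, \eqref{hodge} and \eqref{grad} give
\begin{equation}\label{vort}
(\omega+j)\circ Y=2\rot(G_uF^*),\qquad\partial_w\rot(G_uF^*)=\rot(G_uG_w^*).
\end{equation}
The last term is bounded in $L^1$, hence so is $\omega+j$. The same holds for $\omega-j$.

\subsection{Uniqueness}
The following lemma, which is Yudovich's argument \cite{Y}, completes the proof of Theorem \ref{abs}.

\begin{lem}\label{uniq}
Two solutions with the same data coincide as soon as one of them satisfies \eqref{Yclass}.
\end{lem}

\begin{proof}
For any solution, $z^\pm$ is bounded and $z^\mp\cdot\nabla z^\pm\in L^\infty_tL^2$. With $\mathbb P$ the Leray projector,
$$
z^\pm(t)=z_0^\pm-\int_0^t\mathbb P(z^\mp\cdot\nabla z^\pm)\,d\tau,
$$
since the difference of the two sides is divergence free, curl free and in $L^2+L^4$. So the differences $d^\pm=\tilde z^\pm-z^\pm$ of two solutions are Lipschitz in time with values in $L^2$, and bounded in $H^1\cap L^\infty$. Let $z^\pm$ satisfy \eqref{Yclass} and put $y=\|d^+\|_{L^2}^2+\|d^-\|_{L^2}^2$. For $p\ge2$,
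$$
y'=-2\sum_\pm\int(d^\mp\cdot\nabla z^\pm)\cdot d^\pm\le Cp\,y^{1-1/p},\qquad y(0)=0 .
$$
Thus $y(t)\le(Ct)^p$. Letting $p\to\infty$ gives $y=0$ for $t<1/C$, and we iterate.
\end{proof}

\section{Yudovich data and vortex patches}\label{S5}

\subsection{Proof of Theorem \ref{thm1}}
Take the lamination of Proposition \ref{data} and the pair \eqref{AM}. It is admissible by Proposition \ref{lam}, and \eqref{D} holds. Since $\omega_0,j_0\in L^{4/3}\cap L^\infty\subset M$ and $M$ is stable under the $\cR_{kl}$, we have $\nabla v_0,\nabla b_0\in M$. Theorem \ref{abs} applies.\qed

\subsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{MOV}, $\nabla v_0,\nabla b_0\in C^\EE_\Omega\cap L^{4/3}$. In particular $\Phi_s$ is Lipschitz, and $\|\nabla V_I^z\|_{L^{4/3}\cap L^\infty}\lesssim|I|$ for $I\subset[-1,1]$.

\smallskip
{\bf(1)} Take $A=M=C^\EE_\Omega\cap L^{4/3}$. The flow $\Phi_s$ preserves $\Omega$, so the proof of \eqref{near} works with $\RR^2$ in place of $U_3$ and gives \eqref{D}. We apply Theorem \ref{abs}. By \eqref{concl}, the bi-Lipschitz map $\psi(t)$ is $C^{1+\EE}$ on $\overline\Omega$, so $\Omega_t$ is of class $C^{1+\EE}$. Since $\psi^\pm(t,\Omega)=\psi(t,\Phi_{\pm t}\Omega)=\Omega_t$, the same bound shows that $\nabla z^\pm(t)$ is bounded in $C^\EE_{\Omega_t}$.

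\smallskip
{\bf(2)} Take $A=C^\alpha\cap L^{4/3}$ and $M=C^\alpha_\Omega\cap L^{4/3}$. The points $\Phi_s(x)$ and $\Phi_s(y)$ lie on the same side of $\partial\Omega$ unless $\dist(\Phi_s(x),\partial\Omega)\le C|x-y|$. By \eqref{type}, for $f\in C^\EE_\Omega$ and $|x-y|\le1$,
$$
\int_{-1}^1|f(\Phi_s(x))-f(\Phi_s(y))|\,ds\lesssim\|f\|_{C^\EE_\Omega}|x-y|^{4\alpha}.
$$
Using this with $f=\nabla b_0$ in \eqref{linflow}, Gronwall's lemma bounds $\nabla\Phi_s$ in $C^{4\alpha}(\RR^2)$. Using it with $f=\nabla z$ then gives $\|\nabla V^z_I\|_{C^{4\alpha}}\lesssim1$. Interpolation with the $L^\infty$ bound yields $\|\nabla V_I^z\|_{C^\alpha}\lesssim|I|^{3/4}$. So \eqref{D} holds, and the conclusions are read from \eqref{concl}.\qed

\section{Counterexamples}\label{S6}

\subsection{Proof of Theorem \ref{thm3}-(1)}
Let $f(x_1)=e^{-1/x_1}\sin(1/x_1)$ for $x_1>0$ and $f(x_1)=0$ for $x_1\le0$. Choose a smooth, bounded, simply connected domain $\Omega$ which coincides with $\{x_2<f(x_1)\}$ in $[-1,1]^2$. The idea is that one Alfv\'en front crosses a flat piece of the other, at the same point, during a whole time interval. This creates a corner, and Riesz transforms turn it into a logarithm, a familiar source of $L^\infty$ ill-posedness \cite{ElM}. We detect the logarithm in a Taylor coefficient with respect to the amplitude.

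Let $U=\nabla^\perp\Delta^{-1}\chi_\Omega$ and consider the data $v_0=\kappa U$, $b_0=e_1$. The symmetry $(v,b)\mapsto\lambda(v,b)(\lambda t,x)$, with $\lambda=1/\kappa$, turns them into the data of the theorem.

\smallskip
$\bullet$ {\it Expansion in $\kappa$.} Here $\Phi_s(x)=x+se_1$, and Proposition \ref{data} provides a pair $(A,M)$ independent of $\kappa$. With $D_h=\nabla U(\cdot+he_1)$,
$$
G^0=\kappa G^{(1)},\qquad G^{(1)}(u,w)=\frac12\int_w^uD_h\,dh .
$$
Fix a small $\ell\le\frac12$. By \eqref{small} and \eqref{analytic}, $G=\sum_{n\ge1}\kappa^nG^{(n)}$ in $\cX$ for $|\kappa|<c\ell^{-3/4}$. In this range
$$
\Xi\triangleq\tfrac12(\omega+j)(\ell/2)\circ\psi^-(\ell/2)=\rot(G_uF^*)(0,-\ell)=\sum_{n\ge1}\kappa^n\Xi_n,
$$
with absolute convergence in $M\subset\cE$. Since $D_h^*=-D_h$, the equation \eqref{fix} gives
$$
G^{(2)}_u(0,w)=-\frac14\int_0^wP_h\,dh,\qquad P_h\triangleq\nabla^2\Delta^{-1}\tr(D_0D_h),
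$$
and $P_h$ is bounded in $\cE$ uniformly in $h$. We extract the coefficient of $\kappa^3$ in \eqref{vort}. As $G^{(1)}_u(0,w)=\frac12D_0$ does not depend on $w$,
\begin{equation}\label{third}
\Xi_3=-\frac18\iint_{-\ell<h'<h<0}\rot(P_hD_{h'})\,dh\,dh'+\frac12\rot\big(D_0\,G^{(2)}(0,-\ell)^*\big).
\end{equation}
The last term is a bounded function, because $G^{(2)}(0,-\ell)\in A$.

\smallskip
$\bullet$ {\it The logarithm.} Choose $a=(1/(k\pi),0)$ with $k$ an integer so large that $a_1<\ell$. Then $a\in\partial\Omega$ and $\vartheta=\arctan f'(a_1)\neq0$. For small $r$, set
$$
\Lambda_r(g)=\frac1{\log(1/r)}\fint_{B(a,r)}\sgn(x_2)\,g(x)\,dx .
$$
By H\"older's inequality,
\begin{equation}\label{Lam}
|\Lambda_r(g)|\lesssim p^{-1}\|g\|_{L^p}\le\|g\|_\cE,\qquad p=\log(1/r).
\end{equation}
By Lemma \ref{MOV}, $\nabla U\in C^{1/2}_\Omega$. Since $U$ is continuous and divergence free with curl $\chi_\Omega$, the inner trace of $\nabla U$ minus the outer one is $n^\perp\otimes n$, where $n$ is the unit normal. Denote this matrix by $\Theta$ at $a$, and by $\Theta'=-e_1\otimes e_2$ on the flat part. Then $\tr(\Theta\Theta')=-\sin^2\vartheta$.

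Let $H$ be the half-plane tangent to $\Omega$ at $a$, let $H'=\{x_2<0\}$, and let $E=]-\ell,-a_1[$. For $h\in E$ the point $a+he_1$ is on the flat part of $\partial\Omega$. For all but countably many of the other $h\in]-\ell,0[$, it is not on $\partial\Omega$. Hence, for almost every $h\in]-\ell,0[$,
$$
D_0=\text{const}+\Theta\chi_H,\qquad D_h=\text{const}+\chi_E(h)\,\Theta'\chi_{H'},
$$
up to bounded errors whose mean square on $B(a,r)$ is $O_h(r)$.

Let $K(y)=(|y|^2\Id-2y\otimes y)/(2\pi|y|^4)$ be the kernel of $\nabla^2\Delta^{-1}$. For $q\in L^2\cap L^\infty$,
$$
\nabla^2\Delta^{-1}q=\int_{2r<|y-a|<1}K(a-y)q(y)\,dy+O(1)\quad\text{in quadratic mean on }B(a,r).
$$
This follows from the $L^2$ bound for the part of $q$ in $B(a,2r)$, from $|\nabla K(y)|\lesssim|y|^{-3}$ on the annulus, and from the Cauchy--Schwarz inequality outside. We apply it to $q=\tr(D_0D_h)$. The kernel $K$ has zero integral on every half circle, so only the term $\chi_{H\cap H'}$ contributes a logarithm. Thus, in quadratic mean on $B(a,r)$,
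$$
P_h=\chi_E(h)\log(1/r)\,L+O_h(1),\qquad L=-\sin^2\vartheta\int_{|y|=1,\ a+y\in H\cap H'}K(y)\,d\sigma(y).
$$
On the unit circle $K_{11}=-\cos(2\varphi)/(2\pi)$, where $\varphi$ is the polar angle. Therefore
$$
L_{11}=-\frac{\sin^2\vartheta\,|\sin2\vartheta|}{4\pi}\neq0 .
$$
Since $\rot(L\Theta')=L_{11}$, we get for almost every $(h,h')$
$$
\lim_{r\to0}\Lambda_r\big(\rot(P_hD_{h'})\big)=-\tfrac12\,\chi_E(h)\chi_E(h')\,L_{11}.
$$
By \eqref{third}, \eqref{Lam} and dominated convergence, $\lim_{r\to0}\Lambda_r(\Xi_3)=|E|^2L_{11}/32\ne0$.

\smallskip
$\bullet$ {\it Conclusion.} By a diagonal argument, choose $r_i\to0$ such that $\Lambda_{r_i}(\Xi_n)$ has a limit $c_n$ for every $n$. By \eqref{Lam}, $\Lambda_{r_i}(\Xi)\to\sum c_n\kappa^n$ for $|\kappa|<c\ell^{-3/4}$. Since $c_3\ne0$, this analytic function has at most countably many zeros. For all other $\kappa$ in this range, \eqref{Lam} gives
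$$
\limsup_{p\to\infty}p^{-1}\|(\omega+j)(\ell/2)\|_{L^p}>0 .
$$
We take $\ell=1/m$ for all large integers $m$, and discard the union of the zero sets. This proves the first assertion. The second one follows from uniqueness and from the weak continuity in time of $\omega+j$.\qed

\subsection{Proof of Theorem \ref{thm3}-(2)}
We place thin magnetic islands in the hyperbolic flow of Bahouri and Chemin \cite{BC}. Let $\omega_0=\sgn(x_1x_2)\chi_{B(0,1)}$. Take $\eta\in C_c^\infty(]\frac12,3[)$ equal to $1$ on $[1,2]$, and an even $\tilde\eta\in C_c^\infty(]-1,1[)$ with $\tilde\eta(0)=1$. For $k\ge1$ set $r_k=10^{-k}$, $h_k=r_k^{11}$ and
$$
\varphi_k(x)=h_k^2\,\eta(|x_1|/r_k)\,\tilde\eta(x_2/h_k),\qquad\varphi_0=\sum_{k\ge1}\varphi_k,\qquad b_0=\nabla^\perp\varphi_0 .
$$
The supports $E_k$ of the $\varphi_k$ are disjoint, $|E_k|\approx r_kh_k=r_k^{12}$, and $b_0$ is Lipschitz.

Suppose that a solution satisfies \eqref{Yclass}. For each reflection $R$ in a coordinate axis, the map $(v,b)\mapsto(Rv\circ R,-Rb\circ R)$ preserves the equations and the data. By Lemma \ref{uniq} it preserves the solution. So $\psi$ preserves the origin, the axes and the quadrants. Since $v$ is bounded and log-Lipschitz, we may reduce $T$ so that
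$$
|x|^2\le|\psi(t,x)|\le|x|^{1/2}\ \text{ for }|x|\le\tfrac12,\qquad B(0,\tfrac12)\subset\psi(t,B(0,1)).
$$
Write $b=\nabla^\perp\varphi$ with $\varphi(t,0)=0$. The induction equation says that $\partial_t\varphi+v\cdot\nabla\varphi$ is constant in space, and this quantity vanishes at the origin. Hence $\varphi=\varphi_0\circ\psi^{-1}$.

Outside $\psi(t,\supp\varphi_0)$ we have $b=0$, and thus $\partial_t\omega+v\cdot\nabla\omega=0$. For a test function $\xi$ supported off $\supp\varphi_0$, the product $\omega\,(\xi\circ\psi^{-1})$ then solves the transport equation in the whole plane, and equals $(\omega_0\xi)\circ\psi^{-1}$. Here we use the product rule and the uniqueness theorem for transport by divergence-free Sobolev fields \cite{DL}. Consequently
$$
\omega=\omega_0\circ\psi^{-1}+\omega_R,\qquad\omega_R=0\ \text{ a.e. outside }\bigcup_k\psi(t,E_k),
$$
and $\omega_R$ is bounded in $L^4$. Both terms are odd in $x_1$ and in $x_2$, so their velocities vanish at the origin. On $\psi(t,E_k)$ we have $|y|\gtrsim r_k^2$. The velocity $v_R$ of $\omega_R$ therefore satisfies
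$$
|v_R(x)|\lesssim\int\frac{|x|\,|\omega_R(y)|}{|y|\,|x-y|}\,dy\lesssim|x|\sum_kr_k^{-2}|E_k|^{1/4}\|\omega_R\|_{L^4}\lesssim|x| .
$$

The function $\omega_0\circ\psi^{-1}$ equals $\sgn(y_1y_2)$ on $B(0,\frac12)$. At $x=(x_1,0)$ with $0<x_1<\frac14$, the first component of its velocity is
$$
\frac1{2\pi}\int\Big(\frac{y_2}{|x-y|^2}-\frac{y_2}{|y|^2}\Big)\,\omega_0\circ\psi^{-1}(y)\,dy .
$$
The region $|y|<2x_1$ contributes $O(x_1)$. Elsewhere the kernel is $2x_1y_1y_2|y|^{-4}+O(x_1^2|y|^{-3})$. We obtain
$$
v^1(t,x_1,0)=\frac2\pi x_1\log\frac1{x_1}+O(x_1).
$$
It follows that $\psi^1(t,x_1,0)=x_1^{\mu}e^{O(t)}$ for small $x_1$, where $\mu=e^{-2t/\pi}$. Fix a small $t>0$. For large $k$, the image of $[r_k,2r_k]\times\{0\}$ is then a segment of length $L_k\gtrsim r_k^\mu$, and $\mu<1$.

On this segment, $f_k=\varphi_k\circ\psi^{-1}(t)$ equals $h_k^2$. The function $f_k$ is supported in $\psi(t,E_k)$ and coincides with $\varphi(t)$ near that set, so $\Delta f_k=j$ there. We integrate along vertical lines, integrate by parts, and use \eqref{log}:
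$$
L_kh_k^2\le\int|\nabla f_k|\le|E_k|^{1/2}\Big(\int|f_k||j|\Big)^{1/2}\lesssim|E_k|\,h_k\log^{1/2}(1/r_k).
$$
Thus $r_k^\mu\lesssim r_k\log^{1/2}(1/r_k)$, which is false for large $k$.\qed

\section{Commutator estimates and Riesz transforms}\label{S7}

We first record a standard commutator estimate.

\begin{lem}\label{comm}
Let $0<\alpha<\EE<1$ and $p=2/(\EE-\alpha)$. Then $\|[a,\cR_{kl}]f\|_{C^\alpha}\lesssim\|a\|_{C^\EE}\|f\|_{L^p}$.
\end{lem}

\begin{proof}
Let $\|a\|_{C^\EE}=1$. The kernel $\Gamma(x,y)=(a(x)-a(y))K_{kl}(x-y)$ is bounded by $C\min(|x-y|^{\EE-2},|x-y|^{-2})$, which lies in $L^{p'}_y$. This gives the uniform bound. Let $d=|x-x'|\le1$. On $\{|x-y|\le2d\}$, both $\Gamma(x,\cdot)$ and $\Gamma(x',\cdot)$ have $L^{p'}$ norm $O(d^\alpha)$. On the complement,
$$
|\Gamma(x,y)-\Gamma(x',y)|\lesssim d^\EE|x-y|^{-2}+d\,|x-y|^{\EE-3},
$$
and this also has $L^{p'}$ norm $O(d^\alpha)$.
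\end{proof}

\begin{proof}[Proof of Proposition \ref{lam}]
Let $(\theta,\phi)$ be a member of the lamination and let $B=B(x,r)$ with $r\le1$. We treat the two cases $(Z,\sigma)=(A,\alpha)$ and $(Z,\sigma)=(M,0)$ together.

\smallskip
$\bullet$ {\it Products.} The infimum defining $\osc_\phi(f,B)$ is attained at the conditional expectation $\mathbb Ef$ of $f$ given $\phi$, for the normalized measure on $B$. For $a\in A$, write
$$
af-\mathbb Ea\,\mathbb Ef=(a-\mathbb Ea)f+\mathbb Ea\,(f-\mathbb Ef).
$$
Since $|\mathbb Ea|\le\|a\|_{L^\infty}$, this gives $\|af\|_A\lesssim\|a\|_A\|f\|_A$. For $f\in M$, only the first term needs attention. We estimate both of its factors in $L^4(B)$ and use \eqref{log}:
$$
\theta(x)\Big(\fint_B|(a-\mathbb Ea)f|^2\Big)^{1/2}\lesssim\big(\|a\|_{L^\infty}\theta(x)\osc_\phi(a,B)\big)^{1/2}\log(e/r)\|f\|_\cE\lesssim\|a\|_A\|f\|_\cE .
$$
Thus $\|af\|_M\lesssim\|a\|_A\|f\|_M$. We also note that, for $a\in C^\EE$, \eqref{log} implies
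\begin{equation}\label{freeze}
\big|\osc_\phi(af,B)-|a(x)|\osc_\phi(f,B)\big|\lesssim r^\alpha\|a\|_{C^\EE}\|f\|_\cE .
\end{equation}

$\bullet$ {\it Tangential components.} Let $\|f\|_Z=1$, $N=\nabla^2\Delta^{-1}f$, $\tau=\nabla^\perp\phi$ and $V=\theta N\tau$. Both $N$ and $V$ are bounded in $L^{4/3}\cap L^2$. We claim that $V$ is bounded in $C^\alpha$ if $Z=A$, and in $\mathrm{BMO}$ if $Z=M$. We have
$$
V_l=\partial_l\Psi+\sum_k[\theta\tau_k,\cR_{kl}]f,\qquad\nabla\Psi=\nabla\Delta^{-1}\Div(\theta f\tau)\in L^2 .
$$
By Lemma \ref{comm} it suffices to consider $\nabla\Psi$.

For every Borel $g$ with $g\circ\phi\in L^2(B)$, the field $(g\circ\phi)\tau$ is divergence free in $B$. Indeed, for continuous $g$ it is the rotated gradient of a function of $\phi$. The property is preserved by bounded pointwise limits of $g$, and the unbounded case follows by truncation. Hence, by \eqref{freeze},
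$$
\Delta\Psi=\Div X_B\ \text{ in }B,\qquad X_B=\big(\theta f-\mathbb E(\theta f)\big)\tau,\qquad\Big(\fint_B|X_B|^2\Big)^{1/2}\lesssim r^\sigma .
$$
Let $\Psi_B$ be the harmonic function in $B$ with the same trace as $\Psi$. Then $\|\nabla(\Psi-\Psi_B)\|_{L^2(B)}\le\|X_B\|_{L^2(B)}$. Denote by $\mathcal O(r)$ the usual quadratic mean oscillation of $\nabla\Psi$ on $B(x,r)$. The interior estimates for $\nabla\Psi_B$ give
$$
\mathcal O(\lambda r)\le C\lambda\,\mathcal O(r)+C\lambda^{-1}r^\sigma,\qquad0<\lambda\le\tfrac12 .
$$
Fix $\lambda$ with $C\lambda\le\frac12\lambda^\sigma$ and iterate from $\mathcal O(1)\lesssim1$. We get $\mathcal O(r)\lesssim r^\sigma$ for $r\le1$. Larger discs are controlled by the $L^2$ norm. This is the BMO bound when $\sigma=0$. When $\sigma=\alpha$ it is the $C^\alpha$ bound, by Campanato's characterization of H\"older spaces. The claim is proved.

In the case $Z=M$ it follows that $V$ is bounded in $\cE$. To see this, take the Calder\'on--Zygmund cubes of $|V|^2$ at height $1$. Their total area is at most $\|V\|_{L^2}^2$, the mean of $|V|$ on each is at most $2$, and $|V|\le1$ outside them. The John--Nirenberg inequality on each cube then gives $\|V\|_{L^p}\lesssim p$ for $p\ge2$.

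\smallskip
$\bullet$ {\it The full Hessian.} As in the theory of vortex patches \cite{Ch,H}, we recover the symmetric matrix $N$ from $N\tau$ and from its trace $f$:
$$
|\tau|^2\,\theta N=\tau\otimes V+V\otimes\tau-(\tau\cdot V)\Id+\theta f\,\tau^\perp\otimes\tau^\perp .
$$
On $\supp\theta$ we may replace $|\tau|$ by $\max(|\tau|,c)$. So $\theta N$ is a linear combination of the components of $V$ and of $\theta f$, with coefficients in $C^\EE$. Summing over the lamination, we find that $N$ is bounded in $L^\infty$ if $Z=A$, and in $\cE$ if $Z=M$. Finally, by \eqref{freeze},
$$
\theta(x)\osc_\phi(N,B)\lesssim\osc_\phi(V,B)+\theta(x)\osc_\phi(f,B)+r^\alpha\lesssim r^\sigma .
$$
Therefore $\|N\|_Z\lesssim1$.
\end{proof}

\end{document}
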